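\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\rls}{\mathsf{Rls}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\III}{|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A Short Proof of Support Recovery for\\ High-Dimensional Linear Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a stationary linear stochastic differential equation in $p$ dimensions
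whose drift matrix has at most $k$ non-zero entries per row. Bento and Ibrahimi
proved that, under an irrepresentability condition, $\ell_1$-regularized least
squares finds the signed support of this matrix from a trajectory of length of
order $k^3\log p$. We give a short proof that stays in continuous time and
invokes no concentration theorem. It rests on one identity: the fluctuation of
the Hessian of the cost function is an average of time-shifted copies of its
gradient. A scalar recursion then controls both at once. The theorem is obtained
under the original hypotheses, with the original regularization parameter, and
with a bound that is smaller by a factor of at least $27k$.
\end{abstract}

\section{Introduction}

Consider a process $x(t)\in\R^p$ that solves the linear stochastic differential
equation (SDE)
\begin{equation}\label{eq:model}
\de x(t)=\Theta^0x(t)\,\de t+\de b(t),
\end{equation}
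driven by a standard Brownian motion $b$ in $\R^p$. The matrix
$\Theta^0=(\theta^0_{ij})$ is sparse and unknown. One observes
$X_0^T=\{x(t):0\le t\le T\}$ and wants to find $\sign(\Theta^0)$, the matrix of
signs of the entries, where $\sign(0)=0$.

Fix $\delta\in(0,1)$. Following Bento and Ibrahimi \cite{BI}, the
\emph{sample-complexity} of an algorithm $\alg$ with output $\widehat\Theta$ is
\begin{equation*}
T_{\alg}(\Theta^0)=\inf\big\{T_0>0:\
\prob\{\sign(\widehat\Theta)=\sign(\Theta^0)\}\ge1-\delta
\text{ for all }T\ge T_0\big\},
\end{equation*}
and $T_{\alg}(\cA)$ is its supremum over a class of matrices $\cA$. The main
theorem of \cite{BI}, Theorem II.1 there, bounds the sample-complexity of
regularized least squares by a multiple of $\log p$. The purpose of this paper
is to prove that theorem simply.

\subsection{Regularized least squares}

The algorithm $\rls(\lambda)$ estimates the $r$-th row $\Theta^0_r$, viewed as a
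column vector, by minimizing over $\theta\in\R^p$ the convex function
\begin{equation}\label{eq:cost}
\cL(\theta)+\lambda\|\theta\|_1,\qquad
\cL(\theta)=\frac1{2T}\int_0^T\ip{\theta}{x(t)}^2\,\de t
-\frac1T\int_0^T\ip{\theta}{x(t)}\,\de x_r(t).
\end{equation}
Write $M^*$ for the transpose of $M$, and introduce the $p\times p$ matrices
\begin{equation*}
\hQ=\frac1T\int_0^Tx(t)x(t)^*\,\de t,\qquad
\hG=\frac1T\int_0^Tx(t)\,\de b(t)^*.
\end{equation*}
Substituting \eqref{eq:model} into \eqref{eq:cost} gives
\begin{equation}\label{eq:grad}
\nabla\cL(\theta)=\hQ(\theta-\Theta^0_r)-\hG e_r,
\end{equation}
where $e_r$ is the $r$-th coordinate vector. We therefore call $\hQ$ the Hessian
and $\hG$ the gradient.

The algorithm succeeds when $\hG$ is small and $\hQ$ is close to its mean. The
second requirement is the harder one, since $\hQ$ is a quadratic functional of
strongly dependent data. Our argument links the two requirements.
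\begin{enumerate}
\item[$(i)$] \emph{The Hessian controls the gradient.} The entries of $\hG$ are
stochastic integrals, and $\hQ$ gives their quadratic variations. This is
standard.
\item[$(ii)$] \emph{The gradient controls the Hessian.} As the observation
window slides in time, $\hQ-\E\hQ$ obeys a stable linear differential equation
forced by $\hG+\hG^*$. Hence it is an average of the gradients of earlier
windows, each of which has the law of $\hG$.
\end{enumerate}
Together, these facts bound the moment generating function of $\hG$ in terms of
itself at a smaller argument. Iterating that bound gives all the concentration
that is needed.

\section{Main Results}

The paper contains the following two proofs.

\noindent\textbf{Upper bound for regularized least squares:} This is the main
contribution. Appendix \ref{app:upper} proves \cite[Theorem II.1]{BI} from first
principles, in a stronger form.

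\noindent\textbf{Lower bound for arbitrary estimators:} As a complement,
Appendix \ref{app:lower} derives the companion result \cite[Theorem II.2]{BI} by
a routine testing argument. The upper bound does not depend on it.

The results of \cite{BI} on discrete-time, dense and non-linear models are not
treated here.

\subsection{Notation}

Let $[p]=\{1,\dots,p\}$. For a matrix $M$, we write $M_{A,B}$ for the block with
rows in $A$ and columns in $B$, $\III M\III_q$ for the $\ell_q$ operator norm
(zero for an empty block), and $\|M\|_{\max}=\max_{i,j}|M_{ij}|$. The quadratic
variation of a continuous local martingale $N$ is $[N]$.

\subsection{Sample complexity for sparse linear SDEs}

Let $\cA^{(S)}=\cA^{(S)}(k,p,\theta_{\min},\rho_{\min})$ consist of the matrices
$\Theta\in\R^{p\times p}$ such that
\begin{itemize}
\item[$(i)$] each row has at most $k$ non-zero entries;
\item[$(ii)$] each non-zero entry has absolute value at least $\theta_{\min}>0$;
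\item[$(iii)$] $\lambda_{\min}(-(\Theta+\Theta^*)/2)\ge\rho_{\min}>0$.
\end{itemize}
Trajectories are always stationary. That is, $x(0)$ is independent of $b$ and is
a centered Gaussian vector whose covariance $Q^0$ solves
\begin{equation}\label{eq:lyap}
\Theta^0Q^0+Q^0(\Theta^0)^*+I=0.
\end{equation}
For a row $r$ of $\Theta^0$ with support $S$, the hypotheses of \cite{BI} are as
follows.

\noindent\textbf{Assumption 1 (Restricted convexity):}
$\lambda_{\min}(Q^0_{S,S})\ge C_{\min}$.

\noindent\textbf{Assumption 2 (Irrepresentability):}
$\III Q^0_{S^c,S}(Q^0_{S,S})^{-1}\III_\infty\le1-\alpha$.

\begin{theorem}\label{th:main}
Let $\Theta^0\in\cA^{(S)}$, and let every row satisfy Assumptions 1 and 2 with
constants $C_{\min},\alpha>0$. Set
\begin{equation}\label{eq:lambda}
\lambda=\sqrt{\frac{36}{T\alpha^2\rho_{\min}}\log\Big(\frac{4p}{\delta}\Big)},
\qquad
T_*=\frac{81\,k\,(9k\rho_{\min}^{-2}+\theta_{\min}^{-2})}
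{\alpha^2\rho_{\min}C_{\min}^2}\log\Big(\frac{4p}{\delta}\Big).
\end{equation}
For each $T\ge T_*$, with probability at least $1-\delta$, all $p$ problems
\eqref{eq:cost} have unique minimizers, and these have the signs of the rows of
$\Theta^0$. In particular,
\begin{equation}\label{eq:BI}
T_{\rls(\lambda)}(\Theta^0)\le T_*\le
\frac{2\cdot10^4\,k^2(k\rho_{\min}^{-2}+\theta_{\min}^{-2})}
{\alpha^2\rho_{\min}C_{\min}^2}\log\Big(\frac{4pk}{\delta}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq:BI} and the value of $\lambda$ are exactly
those of \cite[Theorem II.1]{BI}. Since $27\cdot729<2\cdot10^4$, the time $T_*$
is smaller than that bound by a factor of at least $27k$.
\end{remark}

The second theorem shows that the factor $\log p$ is necessary on $\cA^{(S)}$.

\begin{theorem}\label{th:lower}
Let $k\ge2$ and $p\ge3$. Every estimator satisfies
\begin{equation*}
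T_{\alg}(\cA^{(S)})\ge
4\Big(\frac{\rho_{\min}}{\theta_{\min}^2}+\frac1{\theta_{\min}}\Big)
\big((1-\delta)\log(p-1)-1\big).
\end{equation*}
\end{theorem}

\section{Related work}

The upper bound originates in the work of Bento, Ibrahimi and Montanari
\cite{BIM}, of which \cite{BI} is an expanded account. The proof in \cite{BI}
first treats a discrete-time model started in the finite past. It writes the
entries of the gradient and the Hessian as Gaussian quadratic forms and
estimates the spectra of two families of block matrices. It then takes two
limits, one to reach stationarity and one to reach continuous time. Jalali and
Sanghavi \cite{JS} also pass through discrete time, in a model with latent
variables. Their simulations led them to suspect that $k^3$ can be replaced by
$k^2$, both in their result and in \cite{BIM}; see \cite[Remark 3]{JS}. Theorem
\ref{th:main} gives this scaling for the fully observed model.

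Later work offers more economical ways to control $\hQ$. For Gaussian time
series, Basu and Michailidis \cite{BM} use the Hanson--Wright inequality. In
continuous time, Ga\"iffas and Matulewicz \cite{GM} treat symmetric $\Theta^0$
through a logarithmic Sobolev inequality. Cio\l ek, Marushkevych and Podolskij
\cite{CMP} remove the symmetry by using a tail bound from Malliavin calculus
\cite{NV}. The finite-sample results of \cite{GM,CMP} concern estimation error
rather than signs, as do the recent ones for L\'evy noise in \cite{DJ}.
Marushkevych, Pina and Podolskij \cite{MPP} prove asymptotic sign consistency
for the adaptive Lasso, taking concentration of the Hessian as a hypothesis.
Terms of order $k^2\log p/T$ already appear in their conditions.

The closest work to the present proof is \cite[Section 3]{CMP}. The shortest
route to the theorem that we can assemble from the literature would adapt its
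estimates to $\cA^{(S)}$. One would apply a tail theorem for the second Wiener
chaos to $\ip{v}{\hQ v}$, polarize, and then bound $\hG$ by a martingale
inequality on the event that $\hQ$ is controlled. On that route the tail theorem
does the main work. Appendix \ref{app:upper} dispenses with it: the martingale
step, which is needed in any case, yields both estimates. No discretization,
spectral expansion, functional inequality or Malliavin derivative is involved.

Several ingredients are borrowed. The deterministic step is the primal--dual
witness method \cite{Wai}, under the condition of \cite{ZY,MB}. As in
\cite{RWRY}, we invert only the population Hessian and put all errors into one
remainder. This avoids the expansion of $\hQ_{S^c,S}(\hQ_{S,S})^{-1}$ used in
\cite{BI}. Writing a time integral as a martingale plus a boundary term is the
classical Poisson equation method; see \cite{AST} for its use with the Lasso.
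The Cauchy--Schwarz step \eqref{eq:CS} is the one by which Novikov's criterion
is deduced from Kazamaki's \cite[Chapter VIII]{RY}. Bounding the deviation of a
sample covariance in terms of itself is familiar from \cite{Rud}. What we have
not seen elsewhere is the use of a sliding window to turn the boundary term into
a derivative (Lemma \ref{lem:avg}), together with the resulting recursion.

\appendices

\section{Proof of the upper bound on the sample-complexity}\label{app:upper}

We state a deterministic criterion for success and a concentration bound, deduce
Theorem \ref{th:main} from them, and then prove both. From stochastic calculus
we use It\^o's product rule and the following fact \cite[Chapter IV]{RY}. If $N$
is a continuous local martingale with $N_0=0$, then $\exp(N-[N]/2)$ is a
positive local martingale, and so
\begin{equation}\label{eq:super}
\E\exp\big(N_T-\tfrac12[N]_T\big)\le1.
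\end{equation}

Throughout this appendix, $\Theta,Q,\rho,C$ stand for
$\Theta^0,Q^0,\rho_{\min},C_{\min}$, and
\begin{equation*}
\hH=\hQ-Q.
\end{equation*}
Condition $(iii)$ gives
$\frac{\de}{\de s}\|e^{s\Theta}u\|_2^2\le-2\rho\|e^{s\Theta}u\|_2^2$ for every
$u$. Since $Q=\int_0^\infty e^{s\Theta}e^{s\Theta^*}\de s$, it follows that
\begin{equation}\label{eq:decay}
\III e^{s\Theta}\III_2\le e^{-\rho s}\quad(s\ge0),\qquad
\III Q\III_2\le\frac1{2\rho}.
\end{equation}
Each row has non-empty support, because $\theta^0_{rr}\le-\rho$. Hence
Assumption 1 forces $\rho C\le1/2$. Assumption 2 forces $\alpha\le1$.

\subsection{Proof of Theorem \ref{th:main}}

\begin{proposition}\label{pr:det}
Let $\Theta$ satisfy the hypotheses of Theorem \ref{th:main}, and suppose that
\begin{equation}\label{eq:cond}
\|\hG\|_{\max}\le\frac{3\alpha\lambda}{8},\qquad
\|\hH\|_{\max}\le\frac{\alpha C}{12k},\qquad
0<\lambda<\frac{2C\theta_{\min}}{3\sqrt k}.
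\end{equation}
Then, for every $r\in[p]$, problem \eqref{eq:cost} has a unique minimizer, whose
sign is $\sign(\Theta_r)$.
\end{proposition}

\begin{proposition}\label{pr:conc}
Under condition $(iii)$, for all $T>0$ and $0<\epsilon\le1/4$,
\begin{equation*}
\prob\big\{\|\hG\|_{\max}>\epsilon\ \text{ or }\ \rho\|\hH\|_{\max}>\epsilon\big\}
\le4p^2\exp\big(-\tfrac37\rho T\epsilon^2\big).
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}]
For $T\ge T_*$, the definitions \eqref{eq:lambda} give
\begin{equation*}
\lambda^2\le\frac{4C^2}{9k(9k\rho^{-2}+\theta_{\min}^{-2})},
\qquad\text{so that}\qquad
\lambda<\min\Big\{\frac{2\rho C}{9k},\frac{2C\theta_{\min}}{3\sqrt k}\Big\}.
\end{equation*}
Put $\epsilon=3\alpha\lambda/8$. Then $\epsilon\le\alpha\rho C/(12k)\le1/24$, and
\begin{equation*}
\tfrac37\rho T\epsilon^2=\tfrac{243}{112}\log(4p/\delta)\ge2\log(4p/\delta).
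\end{equation*}
By Proposition \ref{pr:conc}, the conditions \eqref{eq:cond} fail with
probability at most $4p^2(\delta/4p)^2\le\delta$. Proposition \ref{pr:det}
completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pr:det}}

Fix $r$, and let $S$ be the support of $\Theta_r$. Since
$\lambda_{\min}(\hQ_{S,S})\ge C-k\|\hH\|_{\max}>0$, the cost \eqref{eq:cost} has
a unique minimizer $\tilde\theta$ among the vectors supported on $S$. Let
$\Delta=\tilde\theta-\Theta_r$ and $w=\nabla\cL(\tilde\theta)$. The first-order
conditions on $S$ give
\begin{equation}\label{eq:kkt}
\|w_S\|_\infty\le\lambda,\qquad
\ip{w}{\tilde\theta}=-\lambda\|\tilde\theta\|_1.
\end{equation}
Collect both random errors in the vector $\xi=\hG e_r-\hH\Delta$, so that
\eqref{eq:grad} reads $w=Q\Delta-\xi$. As $\Delta$ is supported on $S$,
\begin{equation}\label{eq:solve}
\Delta_S=(Q_{S,S})^{-1}(w+\xi)_S,\qquad
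w_{S^c}=Q_{S^c,S}(Q_{S,S})^{-1}(w+\xi)_S-\xi_{S^c}.
\end{equation}
The first identity and Assumption 1 give
$\|\Delta\|_2\le\sqrt k\,(\lambda+\|\xi\|_\infty)/C$. Using
$\|\Delta\|_1\le\sqrt k\,\|\Delta\|_2$ and $\alpha\le1$, we get
\begin{equation*}
\|\xi\|_\infty\le\frac{3\alpha\lambda}8+\frac{\alpha C}{12k}\|\Delta\|_1
\le\frac{11\alpha\lambda}{24}+\frac{\|\xi\|_\infty}{12},
\qquad\text{that is,}\qquad\|\xi\|_\infty\le\frac{\alpha\lambda}2.
\end{equation*}
Therefore $\|\Delta\|_2\le3\sqrt k\,\lambda/(2C)<\theta_{\min}$, and so
$\sign(\tilde\theta)=\sign(\Theta_r)$.

The second identity in \eqref{eq:solve} and Assumption 2 give
\begin{equation*}
\|w_{S^c}\|_\infty\le(1-\alpha)\Big(1+\frac\alpha2\Big)\lambda+\frac{\alpha\lambda}2
=\Big(1-\frac{\alpha^2}2\Big)\lambda.
\end{equation*}
By convexity of $\cL$ and \eqref{eq:kkt}, every $\theta\in\R^p$ then satisfies
\begin{equation*}
\big(\cL(\theta)+\lambda\|\theta\|_1\big)
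-\big(\cL(\tilde\theta)+\lambda\|\tilde\theta\|_1\big)
\ge\ip{w}{\theta}+\lambda\|\theta\|_1
\ge\frac{\alpha^2\lambda}2\|\theta_{S^c}\|_1.
\end{equation*}
Thus $\tilde\theta$ is a global minimizer. Every global minimizer is supported
on $S$, and hence equals $\tilde\theta$. \qed

\subsection{Proof of Proposition \ref{pr:conc}}

The statement depends only on the law of $(x,b)$ on $[0,T]$. We may therefore
take $b$ to be a two-sided Brownian motion and
$x(t)=\int_{-\infty}^te^{(t-s)\Theta}\de b(s)$, which is a stationary solution
of \eqref{eq:model} on the whole line. For $s\ge0$, move the observation window
back by $s$:
\begin{equation*}
G(s)=\frac1T\int_{-s}^{T-s}x(t)\,\de b(t)^*,\qquad
H(s)=\frac1T\int_{-s}^{T-s}x(t)x(t)^*\,\de t-Q.
\end{equation*}
Both processes are continuous in $s$. By stationarity, $G(s)$ has the law of
$G(0)=\hG$, and $H(s)$ has the law of $H(0)=\hH$. These matrices have
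integrable entries.

\begin{lemma}\label{lem:avg}
Almost surely,
\begin{equation}\label{eq:avg}
\hH=\int_0^\infty e^{s\Theta}\big(G(s)+G(s)^*\big)e^{s\Theta^*}\,\de s.
\end{equation}
\end{lemma}

\begin{proof}
It\^o's product rule and the Lyapunov equation \eqref{eq:lyap} give
\begin{equation*}
\de(xx^*)=\big(\Theta(xx^*-Q)+(xx^*-Q)\Theta^*\big)\,\de t+x\,\de b^*+\de b\,x^*.
\end{equation*}
Integrate over $[-s,T-s]$ and divide by $T$. By the fundamental theorem of
calculus, the left-hand side becomes $-H'(s)$. Hence
\begin{equation*}
-H'(s)=\Theta H(s)+H(s)\Theta^*+G(s)+G(s)^*.
\end{equation*}
The integrand in \eqref{eq:avg} is thus the derivative of
$-e^{s\Theta}H(s)e^{s\Theta^*}$, and its integral over $[0,t]$ equals
$\hH-e^{t\Theta}H(t)e^{t\Theta^*}$. By \eqref{eq:decay}, the last term has
expected norm at most $e^{-2\rho t}\,\E\III\hH\III_2$, which tends to zero.
Likewise, the integrand has expected norm at most
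$2e^{-2\rho s}\,\E\III\hG\III_2$, so the integral converges absolutely, almost
surely and in $L^1$. Let $t\to\infty$.
\end{proof}

For a random matrix $M$ and $\gamma\ge0$, define
\begin{equation*}
\psi_M(\gamma)=\sup_{\|u\|_2,\|v\|_2\le1}
\log\E\exp\big(\gamma\rho T\ip{u}{Mv}\big)\in[0,\infty].
\end{equation*}
This is non-decreasing in $\gamma$, because decreasing $\gamma$ has the same
effect as shrinking $u$. Below, $u$ and $v$ are deterministic vectors in the
Euclidean unit ball.

\medskip\noindent\emph{1) The gradient controls the Hessian.}
By \eqref{eq:decay}, the vectors $u_s=e^{\rho s}e^{s\Theta^*}u$ and
$v_s=e^{\rho s}e^{s\Theta^*}v$ also lie in the unit ball. Lemma \ref{lem:avg}
says that
\begin{equation*}
\ip{u}{\rho\hH v}=\int_0^\infty
\frac{\ip{u_s}{G(s)v_s}+\ip{v_s}{G(s)u_s}}2\;2\rho e^{-2\rho s}\,\de s.
\end{equation*}
The right-hand side is an average, with total weight one, of bilinear forms in
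matrices that have the law of $\hG$. Jensen's inequality for the exponential,
followed by Tonelli's theorem, gives
\begin{equation}\label{eq:HG}
\psi_{\rho\hH}(\gamma)\le\psi_{\hG}(\gamma).
\end{equation}

\medskip\noindent\emph{2) The Hessian controls the gradient.}
The martingale $N_t=\gamma\rho\int_0^t\ip{u}{x(s)}\,\de\ip{v}{b(s)}$ has
$N_T=\gamma\rho T\ip{u}{\hG v}$. By \eqref{eq:decay},
\begin{equation*}
[N]_T\le\gamma^2\rho^2T\ip{u}{\hQ u}
\le\tfrac12\gamma^2\rho T+\gamma^2\rho T\ip{u}{\rho\hH u}.
\end{equation*}
The Cauchy--Schwarz inequality and \eqref{eq:super}, applied to $2N$, give
\begin{equation}\label{eq:CS}
\E e^{N_T}\le\big(\E e^{2N_T-2[N]_T}\big)^{1/2}\big(\E e^{2[N]_T}\big)^{1/2}
\le\big(\E e^{2[N]_T}\big)^{1/2}.
\end{equation}
Consequently,
\begin{equation}\label{eq:GH}
\psi_{\hG}(\gamma)\le\tfrac12\rho T\gamma^2+\tfrac12\psi_{\rho\hH}(2\gamma^2).
\end{equation}

\medskip\noindent\emph{3) Closing the loop.}
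We first check that both functions are finite near zero. We have
$\ip{u}{\hH v}\le\frac1T\int_0^T\|x(t)\|_2^2\,\de t+\frac1{2\rho}$. By Jensen's
inequality and stationarity,
\begin{equation*}
\E\exp\Big(\frac cT\int_0^T\|x(t)\|_2^2\,\de t\Big)\le\E e^{c\|x(0)\|_2^2},
\end{equation*}
which is finite for small $c>0$ because $x(0)$ is Gaussian. So $\psi_{\rho\hH}$
is finite near zero, and by \eqref{eq:GH} so is $\psi_{\hG}$.

Now let $\gamma\le1/4$, so that $2\gamma^2\le\gamma/2$. Inequalities
\eqref{eq:HG} and \eqref{eq:GH} combine into
\begin{equation*}
\psi_{\hG}(\gamma)\le\tfrac12\rho T\gamma^2+\tfrac12\psi_{\hG}(\gamma/2).
\end{equation*}
After $n$ iterations the remainder is $2^{-n}\psi_{\hG}(2^{-n}\gamma)$, which
tends to zero by monotonicity and finiteness near zero. Therefore
\begin{equation*}
\psi_{\rho\hH}(\gamma)\le\psi_{\hG}(\gamma)
\le\tfrac12\rho T\gamma^2\sum_{j\ge0}8^{-j}=\tfrac47\rho T\gamma^2.
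\end{equation*}

Finally, take $\gamma=\epsilon$, $u=\pm e_i$ and $v=e_j$. For $M=\hG$ and for
$M=\rho\hH$, Markov's inequality gives
\begin{equation*}
\prob\{\pm M_{ij}>\epsilon\}\le\exp\big(\psi_M(\epsilon)-\rho T\epsilon^2\big)
\le\exp\big(-\tfrac37\rho T\epsilon^2\big).
\end{equation*}
A union bound over these $4p^2$ events proves the proposition. \qed

\section{Proof of the lower bound on the sample-complexity}\label{app:lower}

Let $D$ denote Kullback--Leibler divergence. We use two standard facts.
\begin{itemize}
\item \emph{Fano's inequality} \cite[Chapter 2]{Tsy}. If a test identifies each
of $m\ge2$ laws $P_j$ with probability at least $1-\delta$, then
$(1-\delta)\log m\le\log2+\max_jD(P_j\|P_0)$ for any law $P_0$.
\item \emph{Girsanov's formula} \cite[Chapter 7]{LS}. Let $P,P'$ be the laws on
$[0,T]$ of \eqref{eq:model} with drift matrices $A,A'$ and initial laws
$\mu,\mu'$. Then
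$D(P\|P')=D(\mu\|\mu')+\frac12\E_P\int_0^T\|(A-A')x(t)\|_2^2\,\de t$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Put $a=\rho_{\min}+\theta_{\min}$ and $\beta=\theta_{\min}/(2a)\le1/2$. The
matrices $-aI+\theta_{\min}e_1e_j^*$, for $2\le j\le p$, lie in $\cA^{(S)}$ and
have distinct supports. Let $P_j$ be the laws of the corresponding stationary
trajectories, and let $P_0$ be the one for $-aI$.

By \eqref{eq:lyap}, the covariance of $x(0)$ under $P_0$ is $I/(2a)$. Under
$P_j$ it is the same, except that the block indexed by $\{1,j\}$ equals
\begin{equation*}
\frac1{2a}\begin{pmatrix}1+2\beta^2&\beta\\ \beta&1\end{pmatrix}.
\end{equation*}
The divergence between the initial laws is thus
$\beta^2-\frac12\log(1+\beta^2)\le1/4$. Since $x_j(t)$ has variance $1/(2a)$
under $P_j$, Girsanov's formula gives
$D(P_j\|P_0)\le1/4+T\theta_{\min}^2/(4a)$.

For any $T>T_{\alg}(\cA^{(S)})$, the estimator identifies each $P_j$ with
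probability at least $1-\delta$. As $\log2+1/4<1$, Fano's inequality yields
$(1-\delta)\log(p-1)\le1+T\theta_{\min}^2/(4a)$. Solving for $T$ proves the
claim.
\end{proof}

\end{document}
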